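\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Uh}{U_h(\widehat{\g}_N)}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
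\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title[Associates and intertwining operators in types $B$, $C$, $D$]{Associates and intertwining operators for the $h$-adic quantum vertex algebras in types $B$, $C$, $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\phi$-coordinated modules for the trigonometric $h$-adic quantum vertex algebras in types $B$, $C$ and $D$, at every level and for every nonconstant associate $\phi$. Up to a change of variable, all but three associates admit only trivial modules, and the three remaining categories are described by $RLL$-relations. We then describe the intertwining operators among these modules. For induced modules, they correspond bijectively to the $q$-vertex operators of Frenkel and Reshetikhin. Ko\v{z}i\'c's construction of $\phi$-coordinated modules is the case of the identity operator.
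\end{abstract}

\maketitle

\section{Introduction}

An affine vertex algebra encodes the representation theory of the affine Lie algebra in two ways. Its modules are the restricted modules of a fixed level, and its intertwining operators are generated by the primary fields of conformal field theory; see \cite{FZ,TK}. The problem of finding a similar link for quantum affine algebras goes back to I. Frenkel and Jing \cite{FJ}. Its present formulation rests on the quantum vertex algebras of Etingof and Kazhdan \cite{EK5} and on Li's $\phi$-coordinated modules \cite{Li1}. The latter depend on an associate $\phi$, that is, on the formal flow $\phi(z,z_0)=e^{z_0p(z)\partial_z}z$ of a vector field.

In type $A$, Ko\v{z}i\'c \cite{KozA} identified the $\phi$-coordinated modules for $\phi=ze^{z_0}$ with the restricted modules for the quantum affine algebra. In \cite{Koz} he constructed the quantum vertex algebras $\V_c(\g_N)$ of types $B$, $C$, $D$ and proved that every restricted $\Uh_c$-module is a $\phi$-coordinated $\V_c(\g_N)$-module for $\phi=ze^{-z_0}$. The converse was left open there. For quantum vertex algebras built from the Drinfeld presentation, such an equivalence is due to Kong \cite{Kong}; see also \cite{JKLT,BJK} for twisted and elliptic algebras. These results concern modules for a prescribed associate. For ordinary vertex algebras, other associates were studied in \cite{BLP,CLTW}, and for affine vertex algebras every nonconstant associate can be used.

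In this paper, we extend the main theorem of \cite{Koz} in two directions. First, we let the associate vary, allowing it to depend on $h$ as well. Theorem \ref{main1} shows that only two invariants matter: the order $\nu$ of $p|_{h=0}$ at $z=0$ and the residue $\rho$ of $1/p$. All $\phi$-coordinated $\V_c(\g_N)$-modules are trivial, and they are zero if $c\neq0$, unless
\[
(\nu,\rho)=(1,-1),\qquad(0,0)\qquad\text{or}\qquad(1,1).
\]
These cases correspond to the points $0$, $1$, $\infty$ of the line of the spectral parameter, and we describe the category in each of them. The point $0$ gives the converse proposed in \cite[Rem.~4.11]{Koz}, in line with \cite{KozA,Kong}. For Li's quasi modules the condition becomes $\nu\leqslant1$ and $\rho\in\ZZ$. For instance, a nontrivial module for $\phi=ze^{\lambda z_0}$ forces $\lambda=\pm1$, and a nontrivial quasi module forces $1/\lambda\in\ZZ$.

Second, we pass from module maps to intertwining operators. Theorem \ref{main2} characterizes them for an arbitrary $\V_c(\g_N)$-module and two arbitrary restricted modules. It shows that every $q$-vertex operator $E\ot W\to W'((z))_h$ extends uniquely to an intertwining operator on the module induced from $E$, and that all intertwining operators on that module arise in this way. The construction of \cite[Thm.~4.9]{Koz} is recovered from the identity map of $W$. We do not impose a derivative axiom on intertwining operators, and we do not classify the quasi modules for the associates which admit them.

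The quantum current $L^+(L^-)^{-1}$ and its factorization come from Reshetikhin and Semenov-Tian-Shansky \cite{RS} and Ding \cite{D}. Products of the form $L^+\Phi(L^-)^{-1}$ occur in the work of Frenkel and Reshetikhin \cite{FR}. Our induced modules are modelled on \cite{EK4,EK5}, and changes of variable for associates were used by Li \cite{Li2}. From \cite{Koz} we take the identities for the $R$-matrix and the construction of $\V_c(\g_N)$.

\section{Trigonometric $R$-matrix}

This section fixes the notation and lists the properties of the $R$-matrix which we need. Let $\g=\g_N$ be $\mathfrak{o}_N$ with $N\geqslant3$ or $\mathfrak{sp}_N$, and let $i'=N+1-i$. In the orthogonal case, put $\kappa=N/2-1$, let all $\varepsilon_i$ be $1$, and let $\bar\imath=N/2-i$ for $i<i'$. In the symplectic case, put $\kappa=N/2+1$, and let $\varepsilon_i=-\varepsilon_{i'}=1$ and $\bar\imath=N/2+1-i$ for $i<i'$. In both cases $\overline{i'}=-\bar\imath$. Set
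\[
q=e^{h/2},\qquad \zeta=e^{-\kappa h},\qquad e_{ij}^t=\varepsilon_i\varepsilon_je_{j'i'},\qquad D=\mathrm{diag}(q^{\bar1},\dots,q^{\bar N}),
\]
and
\begin{gather*}
P=\sum_{i,j}e_{ij}\ot e_{ji},\quad Q=\sum_{i,j}q^{\bar\imath-\bar\jmath}\varepsilon_i\varepsilon_je_{i'j'}\ot e_{ij},\quad \Delta=\sum_{i,j}q^{\delta_{ij}-\delta_{ij'}}e_{ii}\ot e_{jj},\\
R_\infty=\Delta+(q-q^{-1})\Big(\sum_{i<j}e_{ij}\ot e_{ji}-\sum_{i>j}q^{\bar\imath-\bar\jmath}\varepsilon_i\varepsilon_je_{i'j'}\ot e_{ij}\Big).
\end{gather*}
For $a\in\{0,1,\infty\}$ let $\Ac_a$ be the ring of rational functions of $x$ with no poles outside $a$:
\[
\Ac_0=\CC[x^{-1}],\qquad \Ac_1=\CC[s]\ \text{ with }\ s=(x-1)^{-1},\qquad \Ac_\infty=\CC[x].
\]
The $R$-matrix has entries in $\Ac_1[[h]]$ and is given by
\begin{equation}\label{R}
R(x)=\gamma(x)\bar R(x),\qquad \bar R(x)=R_\infty+(q-q^{-1})\Big(\frac{P}{x-1}-\frac{\zeta Q}{x-\zeta}\Big),
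\end{equation}
where $\gamma\in1+h\Ac_1[[h]]$ is the unique solution of
\[
\gamma(x)\gamma(x\zeta)=\frac{(1-x)^2}{(1-xq^2)(1-xq^{-2})}.
\]
In particular, $\gamma\equiv1$ modulo $h^2$ and $\gamma(0)=\gamma(\infty)=1$. The expansion of $R(x)$ at $x=0$ and the series $R(e^{-u})$ are the matrices $\widetilde R(x)$ and $\widehat R(u)$ of \cite{Koz}. Thus, by \cite[Prop.~2.5]{Koz},
\begin{gather}
R_{12}(x)R_{13}(xy)R_{23}(y)=R_{23}(y)R_{13}(xy)R_{12}(x),\label{YBE}\\
R_{12}(x)R_{21}(x^{-1})=1,\qquad R(x)D_1R(x\zeta)^{t_1}D_1^{-1}=1.\label{uni}
\end{gather}
In the first tensor factor, $R(\infty)=R_\infty$ is upper triangular with diagonal part $\Delta$, and $R(0)=(R_\infty)_{21}^{-1}$ is lower triangular with diagonal part $\Delta^{-1}$. The matrix $R(x)$ has weight zero for the diagonal Cartan subalgebra of $\g$. Moreover,
\begin{equation}\label{r}
R(x)=1+hr(x)+O(h^2),\qquad r(x)=r_\infty+s\,\Omega,
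\end{equation}
where $r_\infty$ is constant and $\Omega=P-Q|_{h=0}$ is the Casimir tensor of $\g$ for the form $(X,X')=\frac12\tr XX'$.

Let $\eta=\sum_iq^{\bar\imath}\varepsilon_ie_i\ot e_{i'}$. For a matrix $X(x)\equiv1$ modulo $h$ with possibly noncommuting entries, a comparison of entries shows that
\begin{equation}\label{eta}
X(x)DX(x\zeta)^tD^{-1}=1\quad\Longleftrightarrow\quad X_1(x)X_2(x\zeta)\eta=\eta.
\end{equation}
Since $X(x)$ is invertible, these conditions also give $X(x\zeta)^tD^{-1}X(x)=D^{-1}$. Hence they imply
\begin{equation}\label{QX}
QX_1(x\zeta)X_2(x)=Q=X_2(x)X_1(x\zeta)Q.
\end{equation}

\section{Modules for quantum affine algebras in types $B$, $C$ and $D$}

In this section, we place the restricted modules in a family of three categories and recall $q$-vertex operators. Fix $c\in\CC$. All $\CC[[h]]$-modules are topologically free, all maps are $\CC[[h]]$-linear, and tensor products are $h$-adically completed. We write $\bar W=W/hW$. The subscript in $W((z))_h$ means that the powers of $z$ are bounded below modulo every power of $h$. A submodule is \emph{saturated} if it is closed and contains $w$ whenever it contains $hw$.

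\subsection{Restricted modules}
For $a=0,1,\infty$, respectively, put
\[
x_a(z)=z,\ e^{-z},\ z^{-1}\qquad\text{and}\qquad \phi_a(z,u)=ze^{-u},\ z+u,\ ze^{u}.
\]
Then $x=x_a(z)$ makes $z$ a local coordinate at $a$ and embeds $\Ac_a$ in $\CC((z))$. We have $x_a(\phi_a(z,u))=x_a(z)e^{-u}$. We therefore write a series in $z$ as $F(x)$, and $F(xe^{-u})$ means that $\phi_a(z,u)$ is substituted for $z$.

With two variables, $x=x_a(z_1)$ and $y=x_a(z_2)$. For $f\in\Ac_1$, the function $f(x/y)$ lies in $\CC[[z_1,z_2]][(z_1-z_2)^{-1}]$. Its expansions in nonnegative powers of $z_2$ and of $z_1$ are denoted by $f^>(x/y)$ and $f^<(x/y)$, respectively. The coefficients of $f^>(x/y)$ lie in $\Ac_a$, and its value at a point $x=b\in\{0,\infty\}\setminus\{a\}$ is $f(b)$. If $a\neq1$, the value of $f^<(x/y)$ at $z_1=0$ is $f(a)$.

Consider a pair of matrices
\[
L(x)\in1+h\End\CC^N\ot(\End W)[[z]],\qquad B(x)\in1+h\End\CC^N\ot\Hom(W,W\ot\Ac_a).
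\]
For $b\in\{0,\infty\}$ put $G(b)=L|_{z=0}$ if $b=a$, and $G(b)=B(b)$ otherwise. We call the pair \emph{normalized} if $G(0)$ is lower triangular, $G(\infty)$ is upper triangular, and their diagonal parts are mutually inverse. These diagonal parts are denoted by $k$ and $k^{-1}$. Throughout, $K=B^{-1}$.

\begin{defn}
The category $\Cc_a$ consists of the $\CC[[h]]$-modules $W$ with a normalized pair $(L,B)$ such that
\begin{align}
R(x/y)X_1(x)X_2(y)&=X_2(y)X_1(x)R(x/y)&&\text{for }X=L,B,\label{R1}\\
X_1(x)X_2(x\zeta)\eta&=\eta&&\text{for }X=L,B,\label{R2}\\
R^>(xe^{-hc}/y)B_1(x)L_2(y)&=L_2(y)B_1(x)R^>(x/y).\label{R3}
\end{align}
Its morphisms are the maps commuting with $L$ and $B$.
\end{defn}

Denominators may be cleared in \eqref{R1}, so no expansion needs to be chosen there. By \eqref{uni}, relation \eqref{R3} is equivalent to
\begin{equation}\label{R4}
L_1(x)R^<(x/y)K_2(y)=K_2(y)R^<(xe^{hc}/y)L_1(x).
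\end{equation}

For $a=0$ put $L^+(x)=L(x)$ and $L^-(x)=B(xe^{hc/2})$. The conditions above become the defining relations of the level $c$ quantum affine algebra $\Uh_c$ of \cite{JLMC,JLMBD}, in the $h$-adic form of \cite[Sect.~3]{Koz}. In addition, every $L^-(x)w$ is polynomial in $x^{-1}$ modulo each power of $h$. Thus $\Cc_0$ is the category of \emph{restricted} $\Uh_c$-modules.

For $a=\infty$ put $L^-(x)=L(x)$ and $L^+(x)=B(xe^{hc/2})$. We find that $\Cc_\infty$ is the category of $\Uh_{-c}$-modules in which every $L^+(x)w$ is polynomial in $x$ modulo each power of $h$. For objects of $\Cc_1$ we also write $T(u)$ for $L(e^{-u})$ and $A(x)$ for $B(x)$.

\begin{lem}\label{fact}
For every $\Lc\in1+h\End\CC^N\ot\Hom(W,W((z))_h)$ there is a unique normalized pair such that $\Lc=LB^{-1}$.
\end{lem}

\begin{proof}
Suppose that $\Lc B=L$ and the normalization hold modulo $h^l$, where $l\geqslant1$. Replace $L$ and $B$ by $L+h^lL'$ and $B+h^lB'$. The equation modulo $h^{l+1}$ prescribes $L'-B'$ modulo $h$. Now $\bar W((z))$ is the sum of $\bar W[[z]]$ and $\bar W\ot\Ac_a$, and these subspaces intersect in $\bar W$. So $L'$ and $B'$ exist and are unique up to adding the same constant matrix $C$ to both. This adds $h^lC$ to $G(0)$ and to $G(\infty)$. Triangularity determines the off-diagonal entries of $C$, and the remaining condition determines twice its diagonal. The lemma follows by induction on $l$.
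\end{proof}

\subsection{$q$-vertex operators}
A \emph{rational module} is a $\CC[[h]]$-module $E$ with a matrix $A(x)\in1+h\End\CC^N\ot\Hom(E,E\ot\Ac_1)$ which satisfies \eqref{R1} and \eqref{R2}, such that $A(0)$ is lower triangular and $A(\infty)$ is upper triangular, with diagonal parts $\delta$ and $\delta^{-1}$. The expansions of $A$ at $0$ and $\infty$ make $E$ into a $\Uh_0$-module. Examples are $\CC[[h]]$ with $A=1$, the vector representation $\CC^N[[h]]$ with $A=R$, their tensor products, and all objects of $\Cc_1$.

Let $W,W'\in\Cc_a$ and put $\Ec(W,W')=\Hom(W,W'((z))_h)$. A map $\Phi\colon E\to\Ec(W,W')$ is also regarded as the map $m\ot w\mapsto\Phi(m,z_2)w$ on $E\ot W$. It is a \emph{$q$-vertex operator} if
\begin{equation}\label{V}
B(x)\,\Phi=\Phi\,A^>(x/y)B(x)\qquad\text{and}\qquad L(x)\,\Phi=\Phi\,A^<(xe^{hc}/y)L(x).
\end{equation}
On the right hand sides, $A$ acts on $E$, while $B$ and $L$ act on $W$. For $a=0$ and $y'=ye^{-3hc/4}$, these relations read $L^\pm(x)\Phi=\Phi A(xe^{\pm hc/4}/y')L^\pm(x)$. They say that $\Phi$ is a homomorphism of $\Uh_c$-modules defined on $E(y')\ot W$, that is, a vertex operator in the sense of Frenkel and Reshetikhin \cite{FR}.

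\section{$h$-adic quantum vertex algebras in types $B$, $C$ and $D$}

\subsection{The vertex algebra and induced modules}
Let $U$ be the topologically free algebra generated by the coefficients of the entries of $h^{-1}(1-T(u))$, where $T(u)$ is an $N\times N$ matrix of power series, with the relations
\begin{equation}\label{U}
R(e^{u_2-u_1})T_1(u_1)T_2(u_2)=T_2(u_2)T_1(u_1)R(e^{u_2-u_1}),\qquad T_1(u)T_2(u+\kappa h)\eta=\eta.
\end{equation}
This is the algebra $\mathrm U(\widehat R)$ of \cite{Koz}. Every object of $\Cc_1$ is a $U$-module.

\begin{lem}\label{ind}
For a rational module $E$, the matrix $A$ extends uniquely to the free $U$-module $M(E)=U\ot E$ so that $M(E)$ becomes an object of $\Cc_1$.
\end{lem}

\begin{proof}
Put $R_{0i}=R_{0i}(xe^{u_i})$ and $S_{0i}=R_{0i}(xe^{u_i-hc})^{-1}$. On $\End\CC^N\ot M(E)\ot\Ac_1$, with the matrix factor numbered $0$, define $T_1(u_1)*\chi=S_{01}T_1(u_1)\chi R_{01}$. Then
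\[
T_1*T_2*\chi=(S_{01}S_{02})(T_1T_2)\,\chi\,(R_{02}R_{01}).
\]
By \eqref{YBE} and \eqref{U}, the matrix $R_{12}(e^{u_2-u_1})$ moves through the three bracketed products and reverses each of them. By \eqref{uni}, \eqref{eta} and \eqref{U}, each of them fixes $\eta_{12}$ when $u_2=u_1+\kappa h$. So $*$ is an action of $U$. Relation \eqref{R3} says exactly that $A$ is a $U$-linear map from $M(E)$ to this module. Hence it determines a unique extension of $A$. Since $T_1*(1\ot m)\equiv1\ot T_1m$ modulo $h^2$, we have $A\equiv1$ modulo $h$.

For a second auxiliary factor $0'$ with its own variable, we have
\[
A_0A_{0'}T_1=(S_{0'1}S_{01})\,T_1\,(A_0A_{0'})(R_{01}R_{0'1}).
\]
As above, it follows that the vectors on which $A$ satisfies \eqref{R1} and \eqref{R2} form a saturated $U$-submodule. It contains $E$, so it is $M(E)$. In the same way, triangularity follows from $A_0(b)T_1=R_{01}(b)^{-1}T_1A_0(b)R_{01}(b)$ for $b=0,\infty$. The diagonal parts of these two identities show that the product of the diagonal parts of $A(0)$ and $A(\infty)$ commutes with $U$. Therefore this product is $1$.
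\end{proof}

Every $M\in\Cc_1$ is a quotient of an induced module, since \eqref{R3} shows that the action map $U\ot M\to M$ is a morphism.

Write $T_{[n]}(u)=T_1(u_1)\cdots T_n(u_n)$ and $A_{[n]}(xe^{-u})=A_1(xe^{-u_1})\cdots A_n(xe^{-u_n})$, and similarly for $L$ and $B$. Let $\V=\V_c(\g_N)=M(\CC[[h]])$. On $\V$, the matrices $T(u)$ and $A(e^{-u})$ are the operators $T^+(u)$ and $T^-(u+hc/2)$ of \cite[Lemma~4.3]{Koz}. By \cite[Thm.~4.7]{Koz}, $\V$ is an $h$-adic quantum vertex algebra with
\begin{equation}\label{Y}
Y(T_{[n]}(u)\vac,z)=T_{[n]}(z+u)A_{[n]}(e^{-z-u})^{-1}.
\end{equation}
Its translation operator satisfies $Y(v,z)\vac=e^{z\Dc}v$ and $[\Dc,T(u)]=\partial_uT(u)$. The coefficients of the matrices $T_{[n]}(u)\vac$ with $n\geqslant0$ lie in no proper saturated submodule of $\V$. We put $\tau=T(0)\vac$.

\subsection{$\phi$-coordinated modules and intertwining operators}
By an \emph{associate} we mean a series
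\[
\phi(z,z_0)=e^{z_0p(z)\partial_z}z,\qquad\text{where}\quad p\in\CC((z))[[h]]\quad\text{and}\quad p_0=p|_{h=0}\neq0.
\]
By \cite[Prop.~2.4]{Li1}, this includes all associates in Li's sense except the constant one, $\phi=z$. Let $\nu\in\ZZ$ be the order of $p_0$ at $z=0$, and let $\rho=\Res_z1/p\in\CC[[h]]$.

Let $\ev$ denote the substitution $z_1=\phi(z_2,z_0)$. Consider an operator series $F$ on $W$ which, modulo each $h^l$, takes values in $W'((z_1))((z_2))$, or in the space with the opposite order of variables. We call $F$ \emph{quasi compatible} if for every $l$ there is a nonzero $g\in\CC[[z_1,z_2]]$ such that $gF\in\Hom(W,W'((z_1,z_2)))$ modulo $h^l$. We then put $\ev F=\ev(g)^{-1}\ev(gF)$ modulo $h^l$. We call $F$ \emph{compatible} if $g$ can always be taken to be a power of $z_1-z_2$. We write $F\sim F'$ if $F-F'$ is annihilated, modulo each $h^l$, by some power of $z_1-z_2$.

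The series $\ev(z_1-z_2)$ is $z_0$ times a unit. So, modulo $h^l$, an element $F$ of $W'((z_1,z_2))$ is divisible by $(z_1-z_2)^j$ if and only if $\ev F$ is divisible by $z_0^j$. In particular, $\ev$ is injective modulo each $h^l$. We use two consequences:
\begin{itemize}
\item[(E1)] If $F$ and $F'$ are compatible and $\ev F=\ev F'$, then $F\sim F'$.
\item[(E2)] If $F$ is compatible and $\ev F$ contains no negative powers of $z_0$, then $F$ takes values in $W'((z_1,z_2))_h$.
\end{itemize}

\begin{defn}[{\cite{Li1,Koz}}]
A \emph{$\phi$-coordinated (quasi) $\V$-module} is a $\CC[[h]]$-module $W$ with a map $Y_W\colon\V\to\Ec(W,W)$ such that $Y_W(\vac,z)=1$, all products $Y_W(v,z_1)Y_W(v',z_2)$ are (quasi) compatible, and
\begin{equation}\label{ass}
\ev\big(Y_W(v,z_1)Y_W(v',z_2)\big)=Y_W(Y(v,z_0)v',z_2).
\end{equation}
\end{defn}

For $\phi=\phi_1$ we speak simply of \emph{$\V$-modules}. A quasi module is called \emph{trivial} if $Y_W(T_{[n]}(u)\vac,z)=1$ for all $n$. Taking $v'=\vac$ in \eqref{ass} gives $Y_W(e^{z_0\Dc}v,z)=Y_W(v,\phi(z,z_0))$. Since $\phi(\phi(z,z_0),-z_0)=z$, it follows that
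\begin{equation}\label{opp}
\ev\big(Y_W(v',z_2)Y_W(v,z_1)\big)=Y_W(e^{z_0\Dc}Y(v',-z_0)v,z_2).
\end{equation}

Let $M$ be a $\V$-module. By Lemma \ref{fact}, it has a canonical annihilation matrix $A$, defined by the normalized factorization $Y_M(\tau,u)=T(u)A(e^{-u})^{-1}$. On a $\phi_a$-coordinated module we abbreviate $\Lc_{[n]}=Y_W(T_{[n]}(u)\vac,z_1)$.

\begin{defn}
Let $W$ and $W'$ be $\phi_a$-coordinated $\V$-modules. A map $\Yc\colon M\to\Ec(W,W')$ is an \emph{intertwining operator} if it has the following two properties.
\begin{itemize}
\item[(I1)] \emph{Weak associativity.} For $v\in\V$ and $m\in M$, the product $Y_{W'}(v,z_1)\Yc(m,z_2)$ is compatible, and its image under $\ev$ is $\Yc(Y_M(v,z_0)m,z_2)$.
\item[(I2)] \emph{$\mathcal S$-locality.} For all $n$, on every $m\in M$ and coefficientwise in $u$, we have
\[
\Lc_{[n]}\,\Yc\,A^>_{[n]}(xe^{-u}/y)\sim\Yc\,A^<_{[n]}(xe^{hc-u}/y)\,\Lc_{[n]}.
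\]
\end{itemize}
\end{defn}

For $M=W=W'=\V$ and $\Yc=Y$, property (I2) is the $\mathcal S$-locality of $\V$ with respect to the braiding of \cite[Lemma~4.5]{Koz}.

\subsection{Main theorems}

\begin{thm}\label{main1}
Let $c\in\CC$ and let $\phi$ be any associate.
\begin{enumerate}
\item If $(\nu,\rho)$ equals $(1,-1)$, $(0,0)$ or $(1,1)$, then the category of $\phi$-coordinated $\V_c(\g_N)$-modules is isomorphic to $\Cc_0$, $\Cc_1$ or $\Cc_\infty$, respectively. The isomorphism preserves the underlying $\CC[[h]]$-modules and maps. For $\phi=\phi_a$ it is given by
\begin{equation}\label{YW}
Y_W(T_{[n]}(u)\vac,z)=L_{[n]}(xe^{-u})B_{[n]}(xe^{-u})^{-1},\qquad x=x_a(z).
\end{equation}
\item For all other values of $(\nu,\rho)$, every $\phi$-coordinated module is trivial.
\item If $\nu\leqslant1$ and $\rho\in\ZZ$, a substitution in \eqref{YW} makes every object of $\Cc_a$ a $\phi$-coordinated quasi module, where $a=0,1,\infty$ for $\rho<0$, $\rho=0$, $\rho>0$, respectively. If $\nu>1$ or $\rho\notin\ZZ$, every $\phi$-coordinated quasi module is trivial.
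\end{enumerate}
If $c\neq0$, every trivial quasi module is zero.
\end{thm}

\begin{proof}
Lemmas \ref{direct} and \ref{converse} below prove (1) for $\phi=\phi_a$. Lemma \ref{change} gives the rest of (1) and the first part of (3). Lemma \ref{residue} gives the second part of (3), and together with Lemma \ref{ramified} it gives (2). The last assertion is contained in Lemma \ref{nondeg}.
\end{proof}

In case (1) the two structures have the same submodules, so they have the same irreducible objects. From now on we identify them.

\begin{thm}\label{main2}
Let $a\in\{0,1,\infty\}$ and $W,W'\in\Cc_a$.
\begin{enumerate}
\item Let $M$ be any $\V_c(\g_N)$-module. A map $\Yc\colon M\to\Ec(W,W')$ is an intertwining operator if and only if it is a $q$-vertex operator and
\begin{equation}\label{lin}
\Yc(T(u)m,z)=L(xe^{-u})\,\Yc(m,z)\,B(xe^{-u})^{-1}\qquad\text{for all }m\in M.
\end{equation}
\item For any rational module $E$, restriction to $E$ is a bijection from the intertwining operators $M(E)\to\Ec(W,W')$ onto the $q$-vertex operators $\Phi\colon E\to\Ec(W,W')$. Its inverse is given by
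\[
\Yc(T_{[n]}(u)m,z)=L_{[n]}(xe^{-u})\,\Phi(m,z)\,B_{[n]}(xe^{-u})^{-1},\qquad m\in E.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The two implications in (1) are Lemmas \ref{direct} and \ref{key}. By Lemma \ref{extend}, a $q$-vertex operator on $E$ has a unique extension to $M(E)$ satisfying \eqref{lin}, and this extension is a $q$-vertex operator. Hence (2) follows from (1).
\end{proof}

\section{Proofs of the lemmas}

\subsection{Constructing intertwining operators}
In this subsection $W,W'\in\Cc_a$ and $M\in\Cc_1$.

\begin{lem}\label{extend}
The formula $T(u)\cdot F=L(xe^{-u})F(x)K(xe^{-u})$ defines an action of $U$ on $\Ec(W,W')$. If $\Yc\colon M\to\Ec(W,W')$ is $U$-linear, the vectors $m$ on which it satisfies \eqref{V} form a saturated $U$-submodule of $M$.
\end{lem}

\begin{proof}
The product is defined because, modulo $h^l$, each entry of $K(x)w$ is a finite sum of elements of $W$ multiplied by scalar Laurent series. We have $T_1\cdot T_2\cdot F=L_1L_2FK_2K_1$. Relations \eqref{R1} and \eqref{R2} give $RK_2K_1=K_1K_2R$ and $K_2(x\zeta)K_1(x)\eta=\eta$. Together with the relations for $L$, they imply \eqref{U}.

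Suppose that \eqref{V} holds on $m$. Give $L_1$, $B_1$ the argument $x$ and $L_2$, $K_2$ the argument $ye^{-u}$. Put $T_2=T_2(u)$, $R=R(xe^u/y)$, $R_\pm=R(xe^{u\pm hc}/y)$, $A=A(x/y)$ and $A'=A(xe^{hc}/y)$. With all expansions of type $>$, the following identities hold on $m\ot W$:
\begin{align*}
B_1\Yc T_2&=B_1L_2\Yc K_2=R_-^{-1}L_2\Yc A_1B_1RK_2=R_-^{-1}L_2\Yc A_1K_2RB_1\\
&=\Yc R_-^{-1}T_2A_1RB_1=\Yc A_1B_1T_2.
\end{align*}
The second equality uses \eqref{R3} and \eqref{V}, the third uses \eqref{R1}, and the last uses \eqref{R3} on $M$. With all expansions of type $<$, relations \eqref{R1}, \eqref{V} and \eqref{R4} similarly give
\begin{align*}
L_1\Yc T_2&=L_1L_2\Yc K_2=R^{-1}L_2\Yc A'_1L_1RK_2=R^{-1}L_2\Yc A'_1K_2R_+L_1\\
&=\Yc R^{-1}T_2A'_1R_+L_1=\Yc A'_1L_1T_2.
\end{align*}
So \eqref{V} holds on the coefficients of $T(u)m$. The set of vectors on which it holds is clearly saturated, hence it is stable under $U$.
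\end{proof}

Let $Y_W\colon\V\to\Ec(W,W)$ be the $U$-linear map with $Y_W(\vac,z)=1$. It is given by \eqref{YW}, and $Y_\V=Y$ by \eqref{Y}.

\begin{lem}\label{direct}
Every $U$-linear $q$-vertex operator $\Yc\colon M\to\Ec(W,W')$ satisfies {\rm(I1)} and {\rm(I2)}. The map $Y_W$ is a $q$-vertex operator, and it makes $W$ a $\phi_a$-coordinated $\V$-module.
\end{lem}

\begin{proof}
Applying \eqref{V} $n$ times, we obtain
\[
\Lc_{[n]}\Yc A^>_{[n]}(xe^{-u}/y)=L_{[n]}(xe^{-u})\,\Yc\,B_{[n]}(xe^{-u})^{-1}=\Yc A^<_{[n]}(xe^{hc-u}/y)\Lc_{[n]}.
\]
This proves (I2). Each coefficient in $u$ of the middle term takes values in $W'((z_1,z_2))_h$. The map $\ev$ sets $x=ye^{-z_0}$, so by $U$-linearity it sends the middle term to $\Yc T_{[n]}(z_0+u)$. Now multiply the first equality on the right by the inverse of $A^>_{[n]}$. It follows that the coefficients of $\Lc_{[n]}\Yc(m,z_2)$ are compatible and that
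\[
\ev\big(\Lc_{[n]}\Yc(m,z_2)\big)=\Yc\big(T_{[n]}(z_0+u)A_{[n]}(e^{-z_0-u})^{-1}m,z_2\big).
\]
This is (I1) for the coefficients $v$ of $T_{[n]}(u)\vac$. The vectors $v$ satisfying (I1) form a saturated submodule, so (I1) holds on all of $\V$.

The map $Y_W$ satisfies \eqref{V} on $\vac$, hence on $\V$ by Lemma \ref{extend}. Property (I1) for $\Yc=Y_W$ is \eqref{ass}.
\end{proof}

Consider the second relation \eqref{V} for $Y$. Set $z_1=0$ and $z_2=-z_0$, and apply it to $v\ot\vac$. Since $e^{z_0\Dc}T(0)e^{-z_0\Dc}=T(z_0)$, we obtain the second equality in
\begin{equation}\label{skew}
Y(\tau,z_0)A(e^{-z_0})v=T(z_0)v=e^{z_0\Dc}Y(A(e^{hc-z_0})v,-z_0)\tau,\qquad v\in\V.
\end{equation}
The first equality is a case of \eqref{Y}.

\subsection{Recovering the $RLL$-relations}
The next lemma assumes no relations between $L$ and $B$. This allows us to use it for both theorems.

\begin{lem}\label{key}
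Let $W$ and $W'$ carry normalized pairs, let $\Lc=LK$, and let $M\in\Cc_1$. Suppose that $\Yc\colon M\to\Ec(W,W')$ has the following properties on each $m\in M$: the product $\Lc(x)\Yc$ is compatible, its image under $\ev$ is $\Yc T(z_0)A(e^{-z_0})^{-1}$, and
\begin{equation}\label{loc}
\Lc(x)\,\Yc A^>(x/y)\sim\Yc A^<(xe^{hc}/y)\,\Lc(x).
\end{equation}
Then $\Yc$ satisfies \eqref{V} and \eqref{lin}.
\end{lem}

\begin{proof}
The image under $\ev$ of the left hand side of \eqref{loc} is $\Yc T(z_0)$. By (E2), this side takes values in $W'((z_1,z_2))_h$. Thus, modulo $h^l$, both sides take values in $W'((z_2))((z_1))$, where $z_1-z_2$ is invertible. So \eqref{loc} is an equality. Put
\[
\Theta^-=K(x)\Yc A^>(x/y)-\Yc K(x),\qquad \Theta^+=\Yc A^<(xe^{hc}/y)L(x)-L(x)\Yc.
\]
The equality says that $L\Theta^-=\Theta^+K$. We prove by induction that $\Theta^\pm$ are divisible by every power of $h$.

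Suppose that they are divisible by $h^l$, and work modulo $h^{l+1}$. Then $\Theta^-\equiv\Theta^+$. On $m\ot w$, the coefficient of each power of $z_2$ has entries in $W'\ot\Ac_a$ for $\Theta^-$, and in $W'[[z_1]]$ for $\Theta^+$. Hence the common value $\Theta$ does not depend on $z_1$.

For $b\in\{0,\infty\}$ let $Z_b=\Yc A(b)G(b)-G(b)\Yc$. If $b=a$, then $Z_b$ is the value of $\Theta^+$ at $z_1=0$. If $b\neq a$, then $G(b)^{-1}Z_bG(b)^{-1}$ is the value of $\Theta^-$ at $x=b$. Therefore $\Theta\equiv Z_0\equiv Z_\infty$. The matrix $Z_0$ is lower triangular with diagonal part $Z=\Yc\delta k-k\Yc$. The matrix $Z_\infty$ is upper triangular with diagonal part
\[
\Yc\delta^{-1}k^{-1}-k^{-1}\Yc=-k^{-1}Z(\delta k)^{-1}\equiv-Z.
\]
Thus $\Theta\equiv Z\equiv-Z$, so $\Theta\equiv0$. This completes the induction.

The identities $\Theta^\pm=0$ are \eqref{V}. They turn the left hand side of \eqref{loc} into $L(x)\Yc K(x)$, and applying $\ev$ gives \eqref{lin}.
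\end{proof}

\begin{lem}\label{converse}
Every $\phi_a$-coordinated $\V$-module is obtained by \eqref{YW} from a unique object of $\Cc_a$. The morphisms in the two categories coincide.
\end{lem}

\begin{proof}
Factorize $\Lc=Y_W(\tau,z)=LK$ by Lemma \ref{fact}. This is the only possible choice of the pair. By \eqref{skew}, \eqref{ass}, \eqref{opp} and (E1), Lemma \ref{key} applies to $\Yc=Y_W$. So $Y_W$ satisfies \eqref{V} and \eqref{YW}. Applying $Y_W$ to \eqref{U} and using the injectivity of $\ev$, we get
\begin{gather}
(L_1(x)L_2(x\zeta))^{-1}\eta=(B_1(x)B_2(x\zeta))^{-1}\eta,\label{c1}\\
(L_2L_1)^{-1}\bar RL_1L_2=(B_2B_1)^{-1}\bar RB_1B_2.\label{c2}
\end{gather}
In \eqref{c2}, the factors $1$ and $2$ have arguments $x$ and $y$, and $\bar R=\bar R(x/y)$.

\emph{The diagonal matrix $k$.} At $x=0$, the diagonal part of \eqref{V} is $kY_W=Y_W\delta k$. By \eqref{R3} on $\V$, we have $\delta_1\tau_2=\Delta\tau_2\Delta^{-1}$. Hence $\Delta^{-1}k_1$ commutes with $\Lc_2$. Each diagonal block of $\Delta^{-1}k_1$ is the product of an operator $k_{ii}$ and a diagonal matrix over $\CC[[h]]$, so conjugation by it preserves normalized pairs. By the uniqueness in Lemma \ref{fact}, $\Delta^{-1}k_1$ commutes with $L_2$ and $B_2$. In particular, the $k_{ii}$ commute with each other.

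\emph{Relation \eqref{R2}.} The left hand side of \eqref{c1} is regular at $a$, and the right hand side has no other poles. Hence both are constant and equal to $(G_1(b)G_2(b))^{-1}\eta$ for $b=0,\infty$. For $b=0$ this is $(k_1k_2)^{-1}\eta$ plus terms involving $e_i\ot e_j$ with $i+j>N+1$. For $b=\infty$ it is $k_1k_2\eta$ plus terms with $i+j<N+1$. So the additional terms vanish and $(k_{ii}k_{i'i'})^2=1$. As $k\equiv1$ modulo $h$, we get $k_{ii}k_{i'i'}=1$. Both sides of \eqref{c1} therefore equal $\eta$.

\emph{Relation \eqref{R1}.} Let $X=L$ or $X=B$. The expression $PX_1X_2-X_2X_1P$ vanishes at $x=y$. By \eqref{QX}, the expression $QX_1X_2-X_2X_1Q$ vanishes at $x=\zeta y$. For $\lambda=1,\zeta$, the operation
\[
f(x,y)\longmapsto y\,\frac{f(x,y)-f(\lambda y,y)}{x-\lambda y}
\]
preserves power series in $z_1,z_2$. It also preserves $(\Ac_a\ot\Ac_a)[[h]]$, as one checks on the generator of $\Ac_a$. By \eqref{R}, the expression $\bar RX_1X_2-X_2X_1\bar R$ is therefore a power series for $X=L$, and takes values in $W\ot\Ac_a\ot\Ac_a$ for $X=B$. Hence the common value of the two sides of \eqref{c2} is $\bar R+C$, where $C$ is independent of $x$ and $y$.

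Evaluate $C$ at $x=0$, using $X=L$ if $a=0$ and $X=B$ otherwise. We see that $C$ is lower triangular in the first factor, with diagonal part
\[
k_1^{-1}X_2^{-1}\Delta^{-1}k_1X_2-\Delta^{-1}=0.
\]
Evaluation at $x=\infty$ shows that $C$ is upper triangular in the first factor. So $C=0$, which is \eqref{R1}.

\emph{Relation \eqref{R3}.} The second relation \eqref{V} for $Y_W$, applied to $\tau_2$, reads
\[
R^<(x/y)L_1L_2K_2=L_2K_2R^<(xe^{hc}/y)L_1.
\]
Using \eqref{R1} and cancelling $L_2$, we obtain \eqref{R4}.

Finally, morphisms in $\Cc_a$ commute with \eqref{YW}. Conversely, let $f\colon W\to W'$ be a homomorphism of $\phi_a$-coordinated modules. Lemma \ref{key} applies to $\Yc=fY_W$, and \eqref{V} on $\vac$ says that $f$ commutes with $L$ and $B$.
\end{proof}

\subsection{The remaining associates}

\begin{lem}\label{change}
The equation $p\,\xi'=-\xi$ has an invertible solution $\xi\in\CC((z))[[h]]$ if and only if $\nu\leqslant1$ and $\rho\in\ZZ$. In that case, choose $a$ as in Theorem \ref{main1}\,{\rm(3)}. Put $d=|\rho|$ if $\rho\neq0$, and $d=1-\nu$ if $\rho=0$. Then $d\geqslant1$, and there is $\psi\in\CC((z))[[h]]$ such that $\psi_0=\psi|_{h=0}$ has order $d$ and
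\[
\psi(\phi(z,z_0))=\phi_a(\psi(z),z_0).
\]
The substitution $z\mapsto\psi(z)$ takes $\phi_a$-coordinated modules to $\phi$-coordinated quasi modules. If $d=1$, it gives an isomorphism between the two categories of modules.
\end{lem}

\begin{proof}
An invertible $\xi$ is a complex multiple of $z^{-j}e^{-f}$, where $j\in\ZZ$ and $f\in z\CC[[z]]+h\CC((z))[[h]]$. The equation says that $1/p=j/z+f'$. This proves the first assertion, with $j=\rho$. Note that $\nu=1$ implies $\rho\neq0$. Take $\psi=\xi$, $f$ or $\xi^{-1}$ for $a=0$, $1$ or $\infty$. The stated properties follow from $\xi(\phi(z,z_0))=e^{-z_0}\xi(z)$, and from $pf'=1$ when $\rho=0$.

The substitution is defined by Taylor's formula around $\psi_0$. Modulo $h^l$, the series $(\psi(z_1)-\psi(z_2))^i$ divides $g=(\psi_0(z_1)-\psi_0(z_2))^{i+l}$ in $\CC((z_1,z_2))[[h]]$. So compatible products become quasi compatible, and \eqref{ass} is preserved. If $d=1$, then $g$ is a power of $z_1-z_2$ times a unit, and the substitution has an inverse of the same kind.
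\end{proof}

Observe that $d=1$ exactly in the three cases of Theorem \ref{main1}\,(1). To exclude the other cases we expand \eqref{skew} in $h$. Write $\tau=1+hJ$. By \eqref{U} and \eqref{eta}, we have $J+J^t\equiv0$ modulo $h$, so the reduction of $J$ lies in $\g\ot\bar\V$. Put $x=e^{-u}$, $R=R(x)$ and $R_\pm=R(xe^{\pm hc})$. Taking the entries of $\tau_2$ for $v$ in \eqref{skew}, we get
\begin{align}
T_1(u)\tau_2&=(1+he^{u\Dc}J_1)R_-^{-1}R+hR_-^{-1}J_2R+h^2Y(J_1,u)R_-^{-1}J_2R\label{e1}\\
&=R^{-1}R_+(1+he^{u\Dc}J_1)+hR^{-1}J_2R_++h^2R^{-1}e^{u\Dc}Y(J_2,-u)R_+J_1.\label{e2}
\end{align}
Both $R_-^{-1}R$ and $R^{-1}R_+$ equal $1+h^2c\,xr'(x)$ modulo $h^3$. So the terms of degree at most one in $J$ agree in \eqref{e1} and \eqref{e2} modulo $h^3$. Let
\[
\Gamma=Y(J_1,u)J_2\qquad\text{and}\qquad\Gamma'=e^{u\Dc}Y(J_2,-u)J_1.
\]
Since $T_1(u)\tau_2$ is a power series in $u$, we find that
\begin{equation}\label{ope}
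\Gamma\equiv\Gamma'\equiv c\,\Omega u^{-2}+[J_2,\Omega]u^{-1}+(\text{a power series in }u)\pmod h.
\end{equation}

For $X\in\g$, denote the vector $\frac12\tr(XJ)\in\bar\V$ again by $X$. Denote its field on $\bar W$ by $X(z)$ and its modes on $\bar\V$ by $X_{(i)}$. Then \eqref{ope} says that $X_{(0)}X'=[X,X']$, $X_{(1)}X'=c(X,X')\vac$, and $X_{(i)}X'=0$ for $i\geqslant2$. By \eqref{ass}, \eqref{opp}, (E1) and (E2), in any $\phi$-coordinated module we have
\begin{equation}\label{local}
(z_1-z_2)^2X(z_1)X'(z_2)=(z_1-z_2)^2X'(z_2)X(z_1)\in\Hom(\bar W,\bar W((z_1,z_2))).
\end{equation}
For $W=\V$, the usual commutator formula for local fields shows that the $X_{(i)}$ satisfy the relations of the affine Lie algebra at level $c$.

Let $\theta$ be the highest root of a simple ideal of $\g$; there are two choices only for $\mathfrak o_4$. Choose a matrix unit $e_{ij}$ which occurs in a root vector of weight $\theta$. Then $\se=J_{ij}$ modulo $h$ corresponds to a root vector of that ideal. Include it in an $\mathfrak{sl}_2$-triple $\se,\sh,\sff$.

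\begin{lem}\label{nondeg}
Let $W$ be a $\phi$-coordinated quasi module such that $\se(z_1)\se(z_2)=0$ on $\bar W$ for each choice of $\theta$. Then $W$ is trivial, and $W=0$ if $c\neq0$.
\end{lem}

\begin{proof}
Let $I_l=\{v\in\V:Y_W(v,z)\equiv0\bmod h^l\}$. By \eqref{ass}, the coefficients of $Y(v,u)v'$ lie in $I_{l+l'}$ whenever $v\in I_l$ and $v'\in I_{l'}$. In particular, the image $I$ of $I_1$ in $\bar\V$ is stable under all $X_{(i)}$. The hypothesis and \eqref{ass} show that $I$ contains all $\se_{(-i)}\se$. Hence it contains
\[
\sff_{(i)}\se_{(-i)}\se=\big(ic(\se,\sff)-2\big)\se\qquad\text{for }i=2,3.
\]
So $\se\in I$. It follows that $I$ contains $\g$ and $c\vac$. If $c\neq0$, this gives $\bar W=0$ and $W=0$.

Let $c=0$, and suppose that the entries of $J$ lie in $I_l$ for some $l\geqslant1$. By \eqref{e1},
\[
T_1(u)\tau_2\equiv1+he^{u\Dc}J_1+hJ_2+h^2[J_2,r(e^{-u})]\pmod{I_{l+3}}.
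\]
The coefficient of $u^{-1}$ gives $[J_2,\Omega]\equiv0$ modulo $I_{l+1}$. As $\CC^N$ is an irreducible $\g$-module, $J$ is a scalar matrix modulo $I_{l+1}$. Next, reduce the same congruence modulo $I_{l+2}$ and set $u=-\kappa h$. By \eqref{U}, we obtain $(J_1+J_2)\eta\equiv0$ modulo $I_{l+1}$. So the entries of $J$ lie in $I_{l+1}$.

We conclude that $Y_W(\tau,z)=1$. By \eqref{skew} and \eqref{ass}, this gives $Y_W(T(u)v,z)=Y_W(A(e^{-u})v,z)$. For $c=0$, relation \eqref{R3} shows that $A_0T_{[n]}\vac$ is the conjugate of $T_{[n]}\vac$ by a product of $R$-matrices. Triviality follows by induction on $n$.
\end{proof}

\begin{lem}\label{residue}
If there is a nontrivial $\phi$-coordinated quasi module $W$, then $\nu\leqslant1$ and $\rho\in\ZZ$.
\end{lem}

\begin{proof}
By Lemma \ref{nondeg}, we can choose $\theta$ so that $\se(z_1)\se(z_2)\neq0$. Let $\FF$ be the fraction field of $\CC[[z_1,z_2]]$. The map $\ev$ embeds $\FF[[h]]$ as a closed subring of $\CC((z_2))((z_0))[[h]]$, because it is injective modulo $h$.

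Fix $w\in W$ and $w^*\in\Hom(W,\CC[[h]])$. Subtract \eqref{e2} from \eqref{e1}, divide by $h^2$, and take the coefficient of $e_{ij}\ot e_{ij}$. Set $u=z_0$ and apply $w^*Y_W(\cdot,z_2)w$. By \eqref{ass} and \eqref{opp}, this map sends the entries of $e^{u\Dc}J_1$, $J_2$, $\Gamma$ and $\Gamma'$ into $\ev\FF[[h]]$. The $R$-matrices have entries in $\CC[s][[h]]$. We thus obtain an element of $\FF[s][[h]]$ which has the root $s=(e^{-z_0}-1)^{-1}$.

We compute this element modulo $h^2$, treating $s$ as an indeterminate. The tensor $e_{ij}\ot e_{ij}$ has weight $2\theta$, and $R$ has weight zero. So the terms without $J$ do not contribute. The terms linear in $J$ come with a factor $h$ and involve only its component of weight $2\theta$. This component vanishes modulo $h$, since $2\theta$ is not a root. By \eqref{r} and $\Gamma\equiv\Gamma'$, the quadratic terms equal
\[
\Gamma-\Gamma'+h(\ad\ot\ad)(r_\infty+s\Omega)\,\Gamma\pmod{h^2}.
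\]
The weight $2\theta$ subspace of $\g\ot\g$ is a line, on which $(\ad\ot\ad)(\Omega)$ acts by $(\theta,\theta)\neq0$. After a further division by $h$, our equation takes the form
\begin{equation}\label{hensel}
\alpha+\beta s+hF(s)=0,\qquad\text{where }\alpha,\beta\in\FF\text{ and }F\in\FF[s][[h]].
\end{equation}
Here $\beta$ is $(\theta,\theta)$ times the matrix coefficient of $\se(z_1)\se(z_2)$ defined by $w$ and $w^*$.

Choose $w$ and $w^*$ so that $\beta\neq0$. Iterating $s=-\beta^{-1}(\alpha+hF(s))$ shows that $(e^{-z_0}-1)^{-1}$ lies in $\ev\FF[[h]]$. Hence $e^{-z_0}=\ev H$ for a unit $H\in\FF[[h]]$. The map $\ev$ takes the derivation $p(z_1)\partial_{z_1}$ to $\partial_{z_0}$, so $p(z_1)\partial_{z_1}H=-H$. Expand $H$ in $\CC((z_1))((z_2))[[h]]$, and let $\xi(z_1)$ be a coefficient of a power of $z_2$ which is nonzero modulo $h$. Then $p\xi'=-\xi$, and Lemma \ref{change} applies.
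\end{proof}

\begin{lem}\label{ramified}
If $\nu\leqslant1$, $\rho\in\ZZ$ and $d\geqslant2$, then every $\phi$-coordinated module is trivial.
\end{lem}

\begin{proof}
Suppose that $W$ is nontrivial, and choose $\theta$ with $\se(z_1)\se(z_2)\neq0$. After an invertible change of variable, as in Lemma \ref{change}, we may assume that $\psi_0=z^d$. From now on we work modulo $h$.

Since $W$ is a module, the coefficients $\alpha$ and $\beta$ in \eqref{hensel} lie in the ring
\[
\mathcal O=\CC((z_1,z_2))[(z_1-z_2)^{-1}]
\]
for all $w$ and $w^*$. The root $s$ is the image under $\ev$ of $x_a(z_2^d)/(x_a(z_1^d)-x_a(z_2^d))$. This function has a pole along $z_1=\omega z_2$, where $\omega$ is a primitive $d$-th root of unity. So $\beta$ is divisible by $z_1-\omega z_2$. Let $\mu$ be the largest integer such that $(z_1-\omega z_2)^\mu$ divides all matrix coefficients of $\se(z_1)\se(z_2)$ in $\mathcal O$. We have shown that $0<\mu<\infty$.

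For $X\in\g$ consider
\[
\Psi_X=(z_3-z_1)^2(z_3-z_2)^2(z_1-z_2)^2X(z_3)\se(z_1)\se(z_2).
\]
By \eqref{local}, the three fields may be reordered, and the matrix coefficients of $\Psi_X$ lie in $\CC((z_1,z_2,z_3))$. They are divisible by $(z_1-\omega z_2)^\mu$, as one sees coefficientwise in $z_3$. By \eqref{ass}, the substitution $z_3=\phi(z_1,z_0)$ turns $\Psi_X$ into
\begin{equation}\label{three}
(\phi(z_1,z_0)-z_1)^2(\phi(z_1,z_0)-z_2)^2(z_1-z_2)^2\,Y_W(Y(X,z_0)\se,z_1)\,\se(z_2).
\end{equation}
The scalar factor is invertible in $\mathcal O((z_0))$. Take $X=\sff$. Since $\sff_{(0)}\se=-\sh$, all matrix coefficients of $\sh(z_1)\se(z_2)$ are divisible by $(z_1-\omega z_2)^\mu$.

Now take $X=\sh$. Moving $\se(z_1)$ to the left, we see that the matrix coefficients of $\Psi_\sh$ are also divisible by $(z_3-\omega z_2)^\mu$. By unique factorization, they are divisible by the product $(z_1-\omega z_2)^\mu(z_3-\omega z_2)^\mu$. We have $Y(\sh,z_0)\se=2\se z_0^{-1}+O(1)$, so the lowest term of \eqref{three} in $z_0$ is
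\[
2z_0\,p_0(z_1)^2(z_1-z_2)^4\,\se(z_1)\se(z_2).
\]
Its matrix coefficients are therefore divisible by $(z_1-\omega z_2)^{2\mu}$. This contradicts the choice of $\mu$.
\end{proof}

\end{document}
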